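\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Sharp interface limit of the Cahn--Hilliard--Darcy system]
{On the Sharp Interface Limit of the Cahn--Hilliard--Darcy system
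with mass source and vanishing mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the Cahn--Hilliard--Darcy system with logarithmic potential converge, with a rate, to the classical free boundary problems that the system was designed to approximate, for as long as these have a smooth solution. Let $\e$ be the interface width and $m$ the mobility. With a mass source and a nutrient, the limit is a two-phase Greenspan model of tumor growth, in two and three dimensions, for $\e\lesssim m\ll1$. Without a source, the limit is the Muskat problem with surface tension, viscosity contrast and gravity. For the planar Muskat problem we find the exact range: if $m\to0$ and the length of the limit interface is not constant, convergence holds if and only if $m/\e^3\to\infty$. Convergence of the energies is assumed only at the initial time.
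\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain. This paper concerns the limit $\e\to0$ of the Cahn--Hilliard--Darcy (CHD) system
\begin{equation}\label{CHD}
\begin{cases}
\nu(\vp)\uu+\nabla q=-\vp\nabla\mu+\vp\ff,\\
\dv\uu=S,\\
\partial_t\vp+\dv(\vp\uu)=m\Delta\mu+S,\\
\mu=-\e\Delta\vp+\e^{-1}W'(\vp),
\end{cases}
\qquad\text{in }\Omega\times(0,T).
\end{equation}
The unknowns are the phase variable $\vp$, the velocity $\uu$, the pressure $q$ and the chemical potential $\mu$. The function $\nu$ is the viscosity, the constant vector $\ff$ represents buoyancy, and the mobility $m=m_\e>0$ tends to zero with $\e$. The potential is obtained from the Flory--Huggins density
\[
\Psi(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\frac{\theta_0}2s^2,
\qquad 0<\theta<\theta_0,
\]
by moving its minima $\pm s_*$ to $0$ and $1$:
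\begin{equation}\label{W}
W(s)=c_W\big[\Psi(s_*(2s-1))-\Psi(s_*)\big].
\end{equation}
We fix $c_W$ so that the surface tension $\int_0^1\sqrt{2W}$ equals one. We treat two settings. In the \emph{tumor model}, $\{\vp\approx1\}$ is the tumor, $\{\vp\approx0\}$ is the host tissue, and growth depends on a nutrient $\sigma$:
\begin{equation}\tag{T}
\begin{cases}
S=\gamma(\vp)(\mathcal P\sigma-\mathcal A),\quad \Delta\sigma=\gamma(\vp)\sigma&\text{in }\Omega,\\
\partial_\nn\vp=0,\quad q=0,\quad m\partial_\nn\mu=(\uu\cdot\nn)\vp,\quad\sigma=1&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\mathcal P$ and $\mathcal A$ are the proliferation and apoptosis rates, and a typical choice is $\gamma(s)=s_+$. In the \emph{closed cell},
\begin{equation}\tag{C}
S=0\quad\text{in }\Omega,\qquad
\partial_\nn\vp=\partial_\nn\mu=\uu\cdot\nn=0\quad\text{on }\partial\Omega.
\end{equation}

Systems of this kind were proposed in \cite{LLG} for Hele-Shaw flows and in \cite{WLFC} for tumor growth, as substitutes for the following free boundary problem. A region $\Omega^+(t)\Subset\Omega$, with indicator function $\chi$, is separated from $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$ by a hypersurface $\Gamma(t)$. The outer normal, normal velocity and mean curvature of $\Gamma(t)$ are $\nn$, $V$ and $\kappa=\dv_\Gamma\nn$, and
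\begin{equation}\label{SI}
\begin{cases}
\nu(\chi)\vv+\nabla p=\chi\ff,\quad \dv\vv=S_0&\text{in }\Omega^\pm(t),\\
p^+-p^-=\kappa,\quad V=\vv^+\cdot\nn=\vv^-\cdot\nn&\text{on }\Gamma(t).
\end{cases}
\end{equation}
In the case (T) one has $S_0=\chi(\mathcal P\sigma_0-\mathcal A)$ and $\Delta\sigma_0=\chi\sigma_0$ in $\Omega$, with $p=0$ and $\sigma_0=1$ on $\partial\Omega$. This is the two-phase form of Greenspan's model \cite{Gr,CLN}. In the case (C) one has $S_0=0$, and $\vv\cdot\nn=0$ on $\partial\Omega$. This is the Muskat problem with surface tension (see \cite{PS} for its classical solutions).

For fixed $\e$, the closed cell was studied in \cite{GGW,G}. The boundary conditions for $\vp$, $q$ and $\mu$ in (T) come from \cite{FLRS}. Under those conditions, and without nutrient, Giorgini, Lam, Rocca and Schimperna \cite{GLRS} constructed strong solutions, globally in two dimensions and locally in three. These results are not uniform in $\e$.

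For the limit $\e\to0$ there are formal expansions \cite{LLG,WLFC,GLSS}. The rigorous results for CHD systems that we know of are those of Fei \cite{Fei}, Melchionna and Rocca \cite{MR}, and Lam \cite{Lam}. They follow the compactness method of Chen \cite{Ch} and yield varifold solutions along subsequences, so they do not exclude hidden interfaces or identify the limit with a classical solution. The limit of a model that combines a source, Darcy's law and a nutrient is listed as open in \cite{MR}. Tumor models without velocity are treated in \cite{RS,FTW,RR}. Two other approximations, of the one-phase Hele-Shaw flow and of the Muskat flow, were shown to converge in \cite{KL,JKM} under the assumption that the energies converge.

The closest results with vanishing mobility concern viscous fluids. Abels, Fischer and Moser \cite{AFM} proved that a Navier--Stokes/Allen--Cahn system converges to the classical two-phase flow. For a Navier--Stokes/Cahn--Hilliard system with $m=\e^\alpha$, Abels and Lengeler \cite{AL} obtained varifold solutions when $\alpha<1$ and a radial counterexample when $\alpha>3$.

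Our aim is to derive \eqref{SI} from \eqref{CHD}. For well-prepared data, for every weak solution, and on any time interval on which \eqref{SI} has a smooth solution, we prove the following.
\begin{itemize}
\item In the case (T), with $d=2,3$ and connected host region, convergence holds for $\e\lesssim m\ll1$. For $m=\e$ the $L^1$ error is $O(\sqrt\e\,|\log\e|)$ (Theorem \ref{thT}).
\item In the case (C), with $d=2,3$, convergence holds with a rate for $m=\e^\alpha$, $0<\alpha<15/7$. This includes $m=\e$ and $m=\e^2$ (Theorem \ref{thC}).
\item In the case (C), with $d=2$, convergence holds whenever $\e^3\ll m\ll1$. In both dimensions it fails for $m=O(\e^3)$, unless $|\Gamma(t)|$ is constant (Theorem \ref{th2}).
\end{itemize}
We do not settle the case (T) with $m\ll\e$, or the case (C) with $d=3$ and $15/7\le\alpha<3$. The rates are not claimed to be optimal.

We use the relative energy of Fischer, Laux and Simon \cite{FLS} (see also \cite{FH,FHLS}). As in \cite{AFM}, we approximate the diffuse interface by a graph and control the defect of equipartition by the dissipation. Darcy's law creates a further difficulty. The tangential component of $\vv$ jumps across $\Gamma$, so $\vv$ cannot be tested against the capillary stress, and that test is the central step for viscous fluids. Moreover, $q$ and $\mu$ are controlled in $H^1$ only up to a factor $m^{-1/2}$, while the source $S$ is paired with $q+\mu$ in the energy balance.

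We overcome this in two ways. The first rests on the fact that Darcy's law does control the pressure gradient inside each phase. We cut out the irregular parts of the interface and extend the pressure into the resulting holes, whose volume is \emph{superlinear} in the relative energy. The extension lemma is in the spirit of the Poincar\'e inequalities for functions with a small jump set \cite{DCL,CCS}. The second is specific to the plane. We spread the jump of $\vv$ over a thin shear layer, arranged so that the large shear avoids the irregular parts. This adapts the shadowing idea of DiPerna and Majda \cite{DM}.

Section \ref{S2} contains notation and the extension lemma. Section \ref{S3} states the assumptions and derives the relative energy inequality. The three theorems are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Mathematical Setting}\label{S2}

\subsection{Notation}
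We write $\|\cdot\|$ for the $L^2$ norm. Integrals are over $\Omega$ unless another domain or variable is indicated. The constants $c,C>0$, including those implicit in $O(\cdot)$, may depend on the fixed data and on the limit solution. They do not depend on $\e$, $m$, $t$ or the weak solution. The parameter $\e$ is always assumed to be small.

\subsection{Tubular coordinates}
Let $\Gamma(t)$, $t\in[0,T]$, be a smooth family as above, and let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega^-$. Fix a small $r_0>0$ such that $x=y+\rho\,\nn(y)$, $y\in\Gamma$, are smooth coordinates on $\{|\rho|\le5r_0\}\subset\Omega$. Put $\N=\{|\rho|<4r_0\}$. Functions on $\Gamma$ are extended constantly in $\rho$. Integration along normal lines gives
\begin{equation}\label{tr}
\big\|\sup\nolimits_{|\rho|<4r_0}|f|\,\big\|_{L^p(\Gamma)}\le C\|f\|_{W^{1,p}(\N)},\qquad 1\le p<\infty.
\end{equation}
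We also use the elementary inequality
\begin{equation}\label{bath}
\Big(\int_\R|f|\,d\rho\Big)^2\le4\int_\R|f|\,|\rho|\,d\rho\qquad\text{if }|f|\le1.
\end{equation}
For a Lipschitz function $h$ on $\Gamma$ with $|h|\le2r_0$, let $\Gamma_h=\{\rho=h(y)\}$. Let $\Omega_h$ be the corresponding perturbation of $\Omega^+$, and let $\chi_h$ be its indicator function. The set $\Omega_h$ is the image of $\Omega^+$ under a bi-Lipschitz map of $\R^d$ that is piecewise linear in $\rho$ and equals the identity for $|\rho|\ge3r_0$. The constants of this map are controlled by the Lipschitz constant of $h$.

\subsection{Extension into small holes}

\begin{lemma}\label{fill}
Let $D$ be the image of a fixed smooth bounded connected domain under a bi-Lipschitz map of $\R^d$. There are $c,C>0$, depending only on that domain and on the bi-Lipschitz constant, with the following property. Let $f\in W^{1,p}(D)$ with $p\in\{1,2\}$, and let $b\ge0$ satisfy $\|b\|_{W^{1,1}(D)}\le c$. Suppose that
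\[
|\nabla f|\le G_1+G_2\quad\text{a.e. in }\{b\le1/2\},\qquad 0\le G_i\in L^i(D).
\]
Then there is a set $\mathcal O\subset D$ that contains $\{b>1/2\}$ up to a null set, and a function $\hat f$ equal to $f$ outside $\mathcal O$, such that
\[
|\mathcal O|\le C\|b\|_{W^{1,1}(D)}^{d/(d-1)},\qquad
\|\hat f\|_{W^{1,p}(D)}\le C\|f\|_{W^{1,p}(D)}.
\]
Moreover, for some $f_0\in\R$,
\[
|\hat f-f_0|+|\nabla\hat f|\le\hat G_1+\hat G_2\quad\text{a.e. in }D,\qquad
\|\hat G_i\|_{L^i(D)}\le C\|G_i\|_{L^i(D)}.
\]
\end{lemma}

\begin{proof}
After a change of variables we may assume that $D$ is smooth. Extend $f,b,G_i$ by reflection to a collar of $D$. The hypothesis persists there, with $CG_i$ in place of $G_i$. Cutting off $b$ outside a smaller collar, we may assume that $b\in W^{1,1}(\R^d)$.

Fix a small $\eta>0$. Call an open ball $B$ of radius $t$ \emph{heavy} if
\[
\int_B|\nabla b|>\eta t^{d-1}\qquad\text{or}\qquad\int_Bb^{d/(d-1)}>\eta t^d.
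\]
Let $\mathcal O$ be the union of the heavy balls. It contains almost every point of $\{b>1/2\}$. The bound on $|\mathcal O|$ follows from Vitali's lemma, the inequality $\sum t_j^d\le(\sum t_j^{d-1})^{d/(d-1)}$, and Sobolev's inequality.

Take a Whitney covering of $\mathcal O$ by balls $B_j$ with centers $x_j$ and radii $t_j=\dist(x_j,\mathcal O^c)/20$. The balls $5B_j$ have bounded overlap. If $B_k$ meets $B_j$, then $t_k\simeq t_j$ and $B_k\subset5B_j$. We keep only the balls that meet $D$. Since $|\mathcal O|$ is small, the corresponding $5B_j$ lie in $D$ or its smaller collar. Let $\zeta_j$ be a subordinate partition of unity with $|\nabla\zeta_j|\le C/t_j$, let $f_j$ be a median of $f$ on $B_j$, and set
\[
\hat f=f+\sum_j\zeta_j(f_j-f).
\]
By Poincar\'e's inequality the series converges in $W^{1,p}$, with the required bound.

Suppose that $B_k$ meets $B_j$ and, say, $f_j\ge f_k$. At least a quarter of the pairs $(x,x')\in B_j\times B_k$ satisfy $f(x)\ge f_j$ and $f(x')\le f_k$. For any $G\ge0$, the mean over all pairs of the line integral $\int_{[x,x']}G$ is at most $Ct_j^{1-d}\int_{5B_j}G$. The ball $21B_j$ is not contained in $\mathcal O$, so it is not heavy. Hence, for small $\eta$, at most an eighth of the pairs have $b(x)>1/4$ or $\int_{[x,x']}|\nabla b|>1/4$. For all other pairs, $b\le1/2$ along the segment. Averaging over the remaining eighth of the pairs gives
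\[
|f_j-f_k|\le Ct_j^{1-d}\int_{5B_j}(G_1+G_2).
\]
Thus $|\nabla\hat f|$ is bounded on $B_j\cap D$ by $C$ times the mean of $G_1+G_2$ over $5B_j$. Outside $\mathcal O$ we have $\nabla\hat f=\nabla f$ a.e. Jensen's inequality and the bounded overlap now give the claim for $\nabla\hat f$. The claim for $\hat f-f_0$, where $f_0$ is the mean of $\hat f$, follows from Young's convolution inequality and the estimate
\[
|\hat f(x)-f_0|\le C\int_D|\nabla\hat f(x')|\,|x-x'|^{1-d}\,dx'.\qedhere
\]
\end{proof}

\section{Assumptions and Relative Energy Structure of the System}\label{S3}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(A1)] $W$ is given by \eqref{W} on its compact interval of definition $I$. The functions $\nu>0$ and $\gamma\ge0$ are Lipschitz on $I$, with $\gamma(0)=0$ and $\gamma(1)=1$. The numbers $\mathcal P,\mathcal A$ are constants, and $m\to0$ as $\e\to0$.
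\item[(A2)] Problem \eqref{SI} has a solution on $[0,T]$ such that $\Gamma$ is smooth, and $\vv$, $p$ and, in the case (T), $\sigma_0$ are smooth up to the boundary in each phase.
\item[(A3)] $(\uu,q,\vp,\mu)$ is a weak solution of \eqref{CHD} on $[0,T]$, in the following sense. The function $\vp$ takes values in the interior of $I$ a.e., and
\begin{gather*}
\vp\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)'),\\
\uu\in L^2(0,T;L^2),\qquad\mu\in L^2(0,T;H^1),\qquad q\in L^2(0,T;\mathcal V),
\end{gather*}
where $\mathcal V=H_0^1(\Omega)$ in the case (T) and $\mathcal V=H^1(\Omega)$ in the case (C). The equations \eqref{CHD}$_1$ and \eqref{CHD}$_4$, the condition $\partial_\nn\vp=0$ and the problem for $\sigma$ hold a.e. For a.e. $t$,
\begin{align}
\langle\partial_t\vp,\zeta\rangle&=\int(\vp\uu-m\nabla\mu)\cdot\nabla\zeta+S\zeta
&&\forall\,\zeta\in H^1(\Omega),\label{wk1}\\
\int\uu\cdot\nabla\zeta&=-\int S\zeta&&\forall\,\zeta\in\mathcal V.\label{wk2}
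\end{align}
\end{itemize}

\begin{remark}
For the construction of weak solutions see \cite{GGW,G} in the case {\rm(C)}, and \cite{FLRS,GLRS} for related systems with a source. Our results are estimates for any weak solution. They use neither its construction nor uniqueness.
\end{remark}

Define
\[
e=\frac\e2|\nabla\vp|^2+\frac{W(\vp)}\e,\qquad E=\int e,\qquad
\mathbb T=e\,\mathrm{Id}-\e\nabla\vp\otimes\nabla\vp.
\]
By the chain rule for convex functionals, $E$ is absolutely continuous and $E'=\langle\partial_t\vp,\mu\rangle$. Since $\dv\mathbb T=\mu\nabla\vp$, every Lipschitz field $X$ tangent to $\partial\Omega$ satisfies
\begin{equation}\label{stress}
\int\vp\dv(\mu X)=\int\mathbb T:\nabla X.
\end{equation}

Let $\omega$ be the square root of $2W$ that is positive on $(0,1)$ and negative outside $[0,1]$. It is bounded on $I$ and smooth in its interior, with $\omega'(0)>0>\omega'(1)$. The optimal profile solves $\Theta'=-\omega(\Theta)$, $\Theta(0)=1/2$. It satisfies $\Theta(-s)=1-\Theta(s)$ and decays exponentially as $s\to+\infty$.

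\medskip\noindent\textbf{The Relative Energy.}
Choose a smooth field $\xi$, compactly supported in $\Omega$, and a smooth function $\vartheta$ such that
\[
\xi=(1-\rho^2)\nabla\rho,\qquad\vartheta=\rho\qquad\text{in }\N.
\]
Outside $\N$ we require that $|\xi|\le1-c$, that $|\vartheta|\ge c$, and that $\vartheta$ has the sign of $\rho$. Then $1-|\xi|^2\simeq\vartheta^2$ in $\Omega$. Set
\[
\psi=\int_0^\vp\omega_+(s)\,ds\in[0,1],\qquad a=\frac{\omega(\vp)}{\sqrt\e},\qquad
\rr=\sqrt\e\,\nabla\vp+a\xi,\qquad\ex=e+\xi\cdot\nabla\psi.
\]
We have $2\ex=|\rr|^2+a^2(1-|\xi|^2)$ where $0<\vp<1$, and $\ex=e$ elsewhere. Therefore
\begin{equation}\label{pt}
|\rr|^2+a^2\vartheta^2\le C\ex,\qquad|\nabla\psi|\le e\le C(\ex+a^2),\qquad
\nabla\psi=a\rr-a^2\xi+O(\ex).
\end{equation}
The relative energy is the continuous function
\[
Y(t)=\e+\int\ex+\int(\psi-\chi)\vartheta.
\]
Both integrands are nonnegative. The datum $\vp(0)=\Theta(\vartheta/\e)$ has $Y(0)=\e+O(\e^2)$, so it is admissible in all our theorems.

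From now on we work at almost every fixed time at which $Y\le Y_*$, where $Y_*$ is a small constant. By \eqref{bath}, $\|\psi-\chi\|_{L^1}\le C\sqrt Y$. Next,
\[
\omega(\vp)=\sqrt\e\,\big(\xi\cdot\rr+a(1-|\xi|^2)\big)-\e\,\xi\cdot\nabla\vp,
\]
and $\omega(\vp)^2\le2\e\ex$ where $\omega(\vp)<0$. Integrating the last term by parts, we get $\|\omega(\vp)\|_{L^1}\le C\sqrt{\e Y}$. Since $|\vp-\psi|\le C|\omega(\vp)|$ and $|\Gamma|=\int\chi\dv\xi$, it follows that
\begin{equation}\label{coer}
\|\vp-\psi\|_{L^1}\le C\sqrt{\e Y}\le CY,\qquad
\|\vp-\chi\|_{L^1}+\big|E-|\Gamma|\big|\le C\sqrt Y.
\end{equation}
We shall differentiate a variant of $Y$ in which $\psi$ is replaced by $\vp$. Put
\[
g=\dv\xi-\vartheta,\qquad\tm=\mu-g,\qquad H=E-\int\vp g-\int\chi\vartheta.
\]
Then $H=Y-\e+\int(\psi-\vp)g$. Using \eqref{coer}, and $\vartheta=0$ on $\Gamma$, we find
\begin{equation}\label{H}
Y\le2H+C\e,\qquad|H|\le CY,\qquad
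H'=\langle\partial_t\vp,\tm\rangle-\int\vp\,\partial_tg-\int\chi\,\partial_t\vartheta.
\end{equation}

\begin{lemma}\label{GT}
Let $X\in C^1(\overline\Omega)$ be tangent to $\partial\Omega$, and put $\beta_X=\xi\cdot(\xi\cdot\nabla)X$. Then
\begin{equation}\label{GT1}
\Big|\int\vp\dv(\tm X)\Big|\le C\sqrt Y\,\|X\|_{C^1}.
\end{equation}
If $B$ is a fixed smooth field tangent to $\partial\Omega$, with $B\cdot\nn=V$ on $\Gamma$, then
\begin{equation}\label{GT2}
\int\vp\dv(\tm B)-\int\vp\,\partial_tg-\int\chi\,\partial_t\vartheta
=\int\beta_B\,a\,\xi\cdot\rr+O(Y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pt},
\[
\mathbb T=-(\xi\cdot\nabla\psi)(\mathrm{Id}+\xi\otimes\xi)+\nabla\psi\otimes\xi+\xi\otimes\nabla\psi
+(a\,\xi\cdot\rr)\,\xi\otimes\xi+O(\ex).
\]
Insert this into \eqref{stress}. The field $X\dv\xi+(\xi\cdot\nabla)X-\xi\dv X-(X\cdot\nabla)\xi$ is solenoidal with compact support, and so it is orthogonal to $\nabla\psi$. Using also \eqref{coer} and $\int\chi\dv(\vartheta X)=0$, we obtain
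\begin{equation}\label{GT3}
\int\vp\dv(\tm X)=\int Z_X\cdot\nabla\psi+\int(\psi-\chi)\dv(\vartheta X)
+\int\beta_X\,a\,\xi\cdot\rr+O(Y\|X\|_{C^1}),
\end{equation}
where $Z_X=(X\cdot\nabla)\xi+\sum_j\xi_j\nabla X_j-\beta_X\xi$. Now $|Z_X\cdot\xi|\le C|\vartheta|\,\|X\|_{C^1}$ and $\|a\|\le C$. Hence \eqref{pt} gives \eqref{GT1}.

The last two terms on the left of \eqref{GT2} add up to
\[
\int\partial_t\xi\cdot\nabla\psi+\int(\psi-\chi)\partial_t\vartheta+O(Y).
\]
The function $\partial_t\rho+B\cdot\nabla\rho$ vanishes on $\Gamma$, so $\partial_t\vartheta+\dv(\vartheta B)=O(|\vartheta|)$. Its tangential gradient vanishes on $\Gamma$ as well, which says that $Z=\partial_t\xi+Z_B$ is zero there. Thus $Z=O(|\vartheta|)$. Moreover,
\[
Z\cdot\xi=\tfrac12(\partial_t+B\cdot\nabla)|\xi|^2+\beta_B(1-|\xi|^2)=O(\vartheta^2).
\]
By \eqref{pt}, $|Z\cdot\nabla\psi|\le C\ex$. Adding \eqref{GT3} with $X=B$ proves \eqref{GT2}.
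\end{proof}

\noindent\textbf{Approximation by a Graph.}
Let $\lambda_0=C_0\e|\log\e|$, where $C_0$ is so large that $\Theta(\lambda_0/\e)\le\e$. The function $h$ below is chosen separately at each time and is never differentiated in $t$.

\begin{lemma}\label{graph}
There are a function $h$ on $\Gamma$ and a set $\Gamma^*\subset\Gamma$ such that
\begin{equation}\label{g1}
|h|\le r_0,\qquad|\nabla h|\le C,\qquad\|h\|_{H^1(\Gamma)}^2+|\Gamma\setminus\Gamma^*|\le CY.
\end{equation}
Let $\N^*$ be the part of $\N$ over $\Gamma^*$, let $\mathcal L=\{|\rho-h|<\lambda_0\}$, and let $\vp_h=\Theta((\rho-h)/\e)$. Then
\begin{equation}\label{g2}
\frac1\e\int_{\N^*}|\vp-\vp_h|^2+\int_{\Omega\setminus(\N^*\cap\mathcal L)}e+\int|\vp-\chi_h|\le CY.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\Gamma$ put
\[
k(y)=\int_{-4r_0}^{4r_0}\big(\ex+|\psi-\chi||\rho|\big)\,d\rho,\qquad
h_0(y)=\int_{-4r_0}^{4r_0}(\psi-\chi)\,d\rho.
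\]
Then $\int_\Gamma k\le CY$, and $h_0^2\le4k$ by \eqref{bath}. Integrating $e=\ex-(1-\rho^2)\partial_\rho\psi$ in $\rho$ gives
\begin{equation}\label{line}
\int_{-4r_0}^{4r_0}a^2\,d\rho\le2\int_{-4r_0}^{4r_0}e\,d\rho\le2k+C.
\end{equation}
The tangential part of $\nabla\psi$ is bounded by $|a||\rr|$, so $|\nabla h_0|\le C(\sqrt k+k)$.

Let $\Gamma^*$ be the set on which the Hardy--Littlewood maximal function of $k$ is at most a small constant $\eta$. Then $|\Gamma\setminus\Gamma^*|\le CY/\eta$. Up to a null set, on $\Gamma^*$ we have $k\le\eta$ and $|h_0|\le r_0$, and the maximal function of $|\nabla h_0|$ is bounded. Hence $h_0|_{\Gamma^*}$ is Lipschitz, as in the usual Lipschitz approximation of Sobolev functions \cite{EG}. Let $h$ be a Lipschitz extension with $|h|\le r_0$. Since $h^2+|\nabla h|^2\le Ck$ a.e. on $\Gamma^*$, we obtain \eqref{g1}.

Fix $y\in\Gamma^*$. As $k(y)\le\eta$, there is $\rho_0\in(-r_0,r_0)$ with $\vp(y,\rho_0)=1/2$. The function $f(s)=\vp(y,\rho_0+\e s)$ solves
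\[
f'=-\omega(f)+j,\qquad j=\sqrt\e\,(\rr\cdot\nn+\rho^2a),\qquad\int j^2\,ds\le Ck(y).
\]
Thus $w=f-\Theta$ satisfies $w(0)=0$ and $w'=-\varkappa w+j$, where $\varkappa=\int_0^1\omega'(\Theta+\tau w)\,d\tau$. As long as $|w|$ is small, $\varkappa$ is bounded and $\varkappa\operatorname{sign}s\ge c$ for $|s|\ge C$. It follows that
\[
|w(s)|\le C\int\exp(-c|s-s'|)\,|j(s')|\,ds'.
\]
For small $\eta$, a continuity argument gives this bound on the whole interval. In particular $\int w^2\,ds\le Ck(y)$.

Let $\psi_\Theta=\int_0^\Theta\omega$. Then $|\psi-\psi_\Theta|\le C(\omega(\Theta)|w|+w^2)$, and $\psi_\Theta-1_{\{s<0\}}$ is odd and decays exponentially. Hence
\[
|h_0-\rho_0|=\e\Big|\int(\psi-1_{\{s<0\}})\,ds\Big|\le C\e\sqrt{k+\e}.
\]
We conclude that $\int|\vp-\vp_h|^2\,d\rho\le C\e(k+\e)$, which bounds the first term in \eqref{g2}.

For the second term, use $e\le C\ex$ outside $\N$, and \eqref{line} over $\Gamma\setminus\Gamma^*$. In $\N^*\setminus\mathcal L$ use \eqref{pt} and
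\[
\e a^2\le C|\vp-\vp_h|^2+C|\vp_h-\chi_h|^2.
\]
For the third term, the contribution of $\N^*$ is at most $C\sqrt{\e Y}+C\e$. That of $\N\setminus\N^*$ is at most $C|\Gamma\setminus\Gamma^*|$. That of $\Omega\setminus\N$ is at most $CY$, by \eqref{coer} and the definition of $Y$.
\end{proof}

Since $\vp$ is bounded, \eqref{g2} also gives $\|\vp-\chi_h\|^2\le CY$. We record one more consequence. Let $0\le\lambda\le r_0$, and let $\ww$ be a field with $\|\ww\|_{C^1}\le C$ and $|\ww\cdot\nn|\le C\sqrt Y$ on $\Gamma$. Its normal component $\ww_n$ on $\Gamma_{h+\lambda}$ is $O(\sqrt Y+\lambda+|h|+|\nabla h|)$. If $|f|+|\nabla f|\le G_1+G_2$ in $\{h+\lambda<\rho<3r_0\}$, the trace of $f$ is bounded by $C\int(G_1+G_2)\,d\rho$. Therefore
\begin{equation}\label{flux}
\Big|\int_{\Gamma_{h+\lambda}}f\,\ww_n\Big|\le C\|G_1\|_{L^1}+C(\sqrt Y+\lambda)\|G_2\|.
\end{equation}

\medskip\noindent\textbf{The Defect of Equipartition.}
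The Cauchy--Schwarz inequality bounds the integral on the right of \eqref{GT2} only by $C\sqrt Y$. The dissipation gives more.

\begin{lemma}\label{disc}
For a fixed smooth function $\beta$,
\[
\Big|\int\beta\,a\,\xi\cdot\rr\Big|\le C\big(Y+\e^{3/2}\|\nabla\mu\|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\e^{3/2}\|\nabla\mu\|\le1$ and, by \eqref{pt}, that $\beta$ is supported in $\N$. Let $\Pi=\Pi(\vp)\in[0,1]$ be a smooth cutoff, equal to one near $[0,1]$ and supported in the interior of $I$. Then $|\{\Pi\ne1\}|\le C\e Y$.

Let $\hat\mu$ be the truncation of $\mu$ at the levels $\pm1/\e$. Testing \eqref{CHD}$_4$ by $\Pi\hat\mu$ gives
\[
\int\Pi\hat\mu^2\le C\big(\sqrt\e\,\|\nabla\mu\|+\e^{-1}+\e^{-1/2}\|\hat\mu\|\big).
\]
Hence $\|\hat\mu\|^2\le C/\e$ and $|\{\mu\ne\hat\mu\}|\le C\e$. By the inequalities of Poincar\'e and H\"older,
\[
\|\mu-\hat\mu\|_{W^{1,1}}\le C\sqrt\e\,\|\nabla\mu\|.
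\]

Put $s=(\rho-h)/\e$, $\Xi(s)=s\,\omega(\Theta(s))$ and $\zeta=\beta\,\Xi(s)$. The function $\Xi$ is odd, so it has a primitive that decays exponentially at both ends. Integration by parts in $\rho$ then yields $|\int\hat\mu\zeta|\le C\e^{3/2}\|\hat\mu\|_{H^1}$. We also have $|\int\hat\mu(1-\Pi)\zeta|\le CY$, and \eqref{tr} gives $\int|\mu-\hat\mu||\zeta|\le C\e\|\mu-\hat\mu\|_{W^{1,1}}$. Altogether,
\begin{equation}\label{d1}
\Big|\int\mu\,\Pi\zeta\Big|\le C\big(Y+\e^{3/2}\|\nabla\mu\|\big).
\end{equation}

On the other hand,
\[
\mu=-\sqrt\e\dv\rr+\omega(\vp)\dv\xi+\e^{-1/2}\omega'(\vp)\big(\xi\cdot\rr+a(1-|\xi|^2)\big).
\]
Multiply by $\Pi\zeta$ and integrate by parts. The term containing $\Pi'$ is supported where $e=\ex$, so it is $O(Y)$. The term containing $\dv\xi$ is $O(\e)$. The term containing $1-|\xi|^2$ is at most $C\e^{-1/2}\|a\vartheta\|\,\|\rho\,\Xi\|_{L^2(\N)}\le CY$, because $|\rho|\le|h|+\e|s|$. Thus
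\[
\int\mu\,\Pi\zeta=\int\rr\cdot\mathbf k+O(Y),\qquad
\mathbf k=\frac{\Pi\beta}{\sqrt\e}\big(\Xi'\,(\nn-\nabla h)+\omega'(\vp)\,\Xi\,\xi\big)
+\sqrt\e\,\Pi\,\Xi\,\nabla\beta.
\]
Now $\Xi'+\omega'(\Theta)\Xi=\omega(\Theta)$. Consequently, in $\N$,
\[
\sqrt\e\,|\mathbf k-\beta a\xi|\le C|\vp-\vp_h|+C(\e+|h|+|\nabla h|)\exp(-c|s|).
\]
We use this bound on $\N^*$. Over $\Gamma\setminus\Gamma^*$ we use \eqref{line} and $\int|\mathbf k|^2\,d\rho\le C$. By Lemma \ref{graph} we get $\|\mathbf k-\beta a\xi\|^2\le CY$. Since $\|\rr\|^2\le CY$, the lemma follows from \eqref{d1}.
\end{proof}

\noindent\textbf{The Relative Energy Inequality.}
Extend $p^\pm$ and $\vv^\pm$ smoothly to $\overline\Omega$. We move the discontinuity of the velocity to $\Gamma_h$ by setting
\[
\vv_h=\chi_h\vv^++(1-\chi_h)\vv^-.
\]
The function $\ell=p^+-p^--g$ vanishes on $\Gamma$. Let $\ell_h$ be $\ell(y,h(y))$ multiplied by a cutoff in $\rho$ that is supported in $\N$ and equals one for $|\rho|\le2r_0$. By \eqref{g1}, $\|\ell_h\|_{H^1}^2\le CY$. Define
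\[
q_h=p^-+\chi_h(\ell-\ell_h),\qquad\tq=q-q_h,\qquad F=-\nabla\tq-\vp\nabla\tm.
\]
The function $q_h$ is Lipschitz, so $\tq\in\mathcal V$. We have
\begin{gather*}
F=\nu(\vp)\uu-\vp\ff+\nabla q_h+\vp\nabla g,\\
\nabla q_h+\chi_h\nabla g=\chi_h\nabla p^++(1-\chi_h)\nabla p^--\chi_h\nabla\ell_h.
\end{gather*}
Between $\Gamma$ and $\Gamma_h$, the extensions satisfy Darcy's law up to $O(|\rho|)$. Lemma \ref{graph} therefore gives
\begin{equation}\label{F}
\|F-\nu(\vp)(\uu-\vv_h)\|^2\le CY,\qquad\|\uu-\vv\|^2\le C\big(\|F\|^2+\sqrt Y\big).
\end{equation}
By \eqref{wk1} with $\zeta=\tm$ and \eqref{wk2} with $\zeta=\tq$,
\[
\langle\partial_t\vp,\tm\rangle=-\int\uu\cdot F+\int S(\tq+\tm)-m\int\nabla\mu\cdot\nabla\tm.
\]
Insert this into \eqref{H}, and use \eqref{GT2}, \eqref{F}, Lemma \ref{disc} and Young's inequality. For any $B$ as in Lemma \ref{GT} we arrive at
\begin{equation}\label{master}
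H'+c\|F\|^2+\frac m2\|\nabla\mu\|^2\le C\Big(Y+m+\frac{\e^3}m\Big)+R(B),
\end{equation}
where, for $X$ tangent to $\partial\Omega$,
\begin{align}
R(X)&=-\int\vv_h\cdot F+\int S(\tq+\tm)-\int\vp\dv(\tm X)\label{R1}\\
&=-\int(\vv_h-X)\cdot F+\int(S-\dv X)\,\tq+\int(S-\vp\dv X)\,\tm.\label{R2}
\end{align}
The second form follows from $\vp\nabla\tm=-F-\nabla\tq$. The remainder $R(B)$ contains the jump of the velocity and the work done by the source. The rest of the paper is devoted to estimating it.

We measure the error by
\[
\Err=\sup_{[0,T]}\Big(\|\vp-\chi\|_{L^1}+\big|E-|\Gamma|\big|\Big)+\int_0^T\|\uu-\vv\|^2\,dt.
\]

\begin{remark}\label{gron}
Let $\e\le\delta=o(\bar Y)$, $\bar Y\le Y_*$ and $Y(0)\le C\delta$. Suppose that
\begin{equation}\label{lin}
H'+c\|F\|^2\le C(Y+\delta)
\end{equation}
at almost every time at which $Y\le\bar Y$. By \eqref{H} and Gronwall's lemma, $Y\le C\delta$ up to the first time at which $Y=\bar Y$. For small $\e$ there is therefore no such time, and $Y\le C\delta$ on $[0,T]$. Then \eqref{coer}, \eqref{F} and \eqref{lin} give $\Err\le C\sqrt\delta$.
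\end{remark}

\section{Convergence of the Tumor Model in Two and Three Dimensions}\label{S4}

\begin{theorem}\label{thT}
Let $d=2,3$. Assume {\rm(A1)--(A3)} in the case {\rm(T)}, and let $\Omega^-(t)$ be connected. Set $\delta=m+\e|\log\e|^2$. Suppose that $\e\le Mm$ and $Y(0)\le M\delta$ for a fixed $M$. Then, for all small $\e$,
\[
\sup_{[0,T]}Y\le C\delta,\qquad
\Err+\|\sigma-\sigma_0\|_{L^\infty(0,T;W^{1,6}(\Omega))}\le C\sqrt\delta.
\]
\end{theorem}

\begin{proof}
Let $B$ be a smooth extension of $\vv^+$ with compact support in $\Omega$. We use it also in the definition of $\vv_h$. Put
\[
N=1+\|F\|+\|\nabla\mu\|,\qquad\Lambda=\lambda_0+\sqrt{\e Y}+Y^{5/4}.
\]
Since $\int\vp\dv\xi=|\Gamma|+O(\sqrt Y)$, estimate \eqref{GT1} with $X=\xi$ bounds the mean of $\tm$ by $CN$. As $\tq\in H_0^1(\Omega)$, we obtain
\begin{equation}\label{HN}
\|\tm\|_{H^1}+\|\tq\|_{H^1}\le CN.
\end{equation}

\medskip\noindent\textbf{The Nutrient.}
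The maximum principle gives $0\le\sigma\le1$, and
\[
(-\Delta+\chi)(\sigma-\sigma_0)=(\chi-\chi_h)\sigma+(\chi_h-\gamma(\vp))\sigma.
\]
The last term is $O(\sqrt Y)$ in $L^2\subset W^{-1,6}$. By \eqref{tr}, the first term on the right has $W^{-1,6}$ norm at most $C\|h\|_{L^6(\Gamma)}\le C\sqrt Y$. Hence
\begin{equation}\label{nut}
\|\sigma-\sigma_0\|_{W^{1,6}}\le C\sqrt Y.
\end{equation}
Multiply $\mathcal P\nabla\Delta^{-1}(\sigma-\sigma_0)$, where $\Delta$ is the Dirichlet Laplacian, by a cutoff equal to one on $\Omega^+\cup\N$. This gives a field $\hat B$ with compact support in $\Omega$ such that
\[
\dv\hat B=\mathcal P(\sigma-\sigma_0)\quad\text{in }\Omega^+\cup\N,\qquad\|\hat B\|_{C^1}\le C\sqrt Y.
\]
Set $X=B+\hat B$ and $\ww=\vv^--X$. By \eqref{R1} and \eqref{GT1}, $R(B)=R(X)+O(Y)$. Also $|\ww\cdot\nn|\le C\sqrt Y$ on $\Gamma$, so $\ww$ is admissible in \eqref{flux}.

\medskip\noindent\textbf{Reduction to the Host Region.}
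The function $\mathcal P\sigma_0-\mathcal A-\dv B$ is of class $C^{1,1}$ and vanishes in $\Omega^+$. The smooth function $\dv\vv^-$ vanishes in $\Omega^-$. Considering the sets $\{\chi_h=1\}$ and $\{\chi_h=0\}$ separately, we find
\[
|S-\vp\dv X|+|S-\dv X-(1-\chi_h)\dv\ww|\le C\big(|\vp-\chi_h|+\rho^2|\chi_h-\chi|\big).
\]
We claim that
\begin{equation}\label{dual}
\int\big(|\vp-\chi_h|+\rho^2|\chi_h-\chi|\big)|f|\le C\Lambda\|f\|_{H^1}\qquad\forall f\in H^1(\Omega).
\end{equation}
By \eqref{tr}, the second summand contributes at most $C\|h\|_{L^6}^3\|f\|_{H^1}$, and the layer $\mathcal L$ contributes at most $C\lambda_0\|f\|_{H^1}$. On each side of $\mathcal L$, the $W^{1,1}$ norm of $\psi-\chi_h$ is $O(Y)$, by \eqref{coer} and \eqref{g2}. By Sobolev's inequality, the set $\{|\psi-\chi_h|>1/2\}\setminus\mathcal L$ has measure at most $CY^{3/2}$. It therefore contributes at most $CY^{5/4}\|f\|_{L^6}$. On the remaining set we have $|\vp-\chi_h|^2\le C\e e$, so
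\begin{equation}\label{bulk}
\int_{\{|\psi-\chi_h|\le1/2\}\setminus\mathcal L}|\vp-\chi_h|^2\le C\e Y.
\end{equation}
This proves \eqref{dual}.

Note that $\vv_h-X=(1-\chi_h)\ww-\chi_h\hat B$. Combining \eqref{R2}, \eqref{HN} and \eqref{dual}, and removing the outer half of $\mathcal L$ by \eqref{tr}, we obtain
\begin{equation}\label{red}
R(B)=R_0+O\big(Y+\sqrt{Y+\lambda_0}\,\|F\|+\Lambda N\big),\qquad
R_0=\int_{\Omega\setminus\Omega_{h+\lambda_0}}\big(\tq\dv\ww-\ww\cdot F\big).
\end{equation}

\medskip\noindent\textbf{The Pressure in the Host Region.}
Fix a ball $\mathcal B\Supset\Omega$, and let $D=\mathcal B\setminus\overline{\Omega_{h+\lambda_0}}$. This set is connected. Outside $\Omega$, extend $\tq$, $F$ and $\vp\nabla\tm$ by zero, and extend $\ww$ to a $C^1$ field with compact support in $\mathcal B$. Let $b=\psi$ in $D\cap\Omega$, extended across $\partial\Omega$ by reflection and cutoff. Then $\|b\|_{W^{1,1}(D)}\le CY$.

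On $\{b\le1/2\}$ we have $|\nabla\tq|\le G_1+G_2$, where
\[
G_1=|\vp\nabla\tm|\,1_{\{b\le1/2\}},\qquad G_2=|F|.
\]
By \eqref{bulk}, $\|G_1\|_{L^1(D)}\le C\sqrt{\e Y}\,N$. Lemma \ref{fill} with $p=2$ provides a function $\hat q$ and a set $\mathcal O$ with $|\mathcal O|\le CY^{3/2}$. Since $\hat q=0$ on $\mathcal B\setminus(\Omega\cup\mathcal O)$, the constant in that lemma satisfies $|f_0|\le C\|\hat G_1+\hat G_2\|_{L^1}$. Adding $C\|\hat G_i\|_{L^i}$ to $\hat G_i$, we may take $f_0=0$.

Outside $\mathcal O$, the integrand of $R_0$ differs from $\dv(\hat q\,\ww)$ by at most $CG_1$. On $\mathcal O$,
\[
\int_{\mathcal O}\big(|F|+|\nabla\hat q|+|\tq|+|\hat q|\big)
\le C\big(|\mathcal O|^{1/2}\|F\|+\|G_1\|_{L^1}+|\mathcal O|^{5/6}N\big).
\]
Finally, $\int_D\dv(\hat q\,\ww)$ is a flux through $\Gamma_{h+\lambda_0}$, to which \eqref{flux} applies. Together with \eqref{red}, this gives
\[
|R(B)|\le C\big(Y+\sqrt{Y+\lambda_0}\,\|F\|+\Lambda N\big).
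\]

\medskip\noindent\textbf{Conclusion.}
Insert the last estimate into \eqref{master} and absorb the terms containing $\|F\|$ and $\|\nabla\mu\|$. Since $\e\le Mm$,
\[
H'+c\|F\|^2\le C\Big(Y+m+\lambda_0+\frac{\Lambda^2}m\Big)
\le C\Big(Y+\delta+\frac{Y^{5/2}}m\Big).
\]
Thus \eqref{lin} holds whenever $Y\le m^{2/3}$. As $\delta\le Cm|\log m|^2=o(m^{2/3})$, Remark \ref{gron} and \eqref{nut} complete the proof.
\end{proof}

\section{Convergence to the Muskat Problem in Two and Three Dimensions}\label{S5}

\begin{theorem}\label{thC}
Let $d=2,3$. Assume {\rm(A1)--(A3)} in the case {\rm(C)}, with $m=\e^\alpha$ and $0<\alpha<15/7$. Set $\delta=m+\e|\log\e|+\e^3/m$, and suppose that $Y(0)\le M\delta$ for a fixed $M$. Then, for all small $\e$,
\[
\sup_{[0,T]}Y\le C\delta,\qquad\Err\le C\sqrt\delta.
\]
\end{theorem}

The next two subsections are valid for every $m$, and will be used again in Section \ref{S6}.

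\subsection{The Jump of the Velocity}
Write $dx=J\,dy\,d\rho$ in $\N$. If $A(\cdot,\rho)$ is a family of tangent fields on $\Gamma$, the field with $(y,\rho)$-components
\[
\mathcal CA=J^{-1}\big(\partial_\rho A,\,-\dv_\Gamma A\big)
\]
is solenoidal. When $d=2$, $A$ is a stream function.

Extend the tangential components of $\vv^\pm$ smoothly to $\N$. Extend the normal components by solving $\dv\vv^\pm=0$ along normal lines. Since $(\vv^--\vv^+)\cdot\nn=0$ on $\Gamma$, we can write $\vv^--\vv^+=\mathcal CA$ with $A$ smooth and $A(y,0)=0$. Multiply $A$ by a cutoff in $\rho$ that equals one near $0$ and is supported in $(-r_0,r_0)$, keeping the same name. Set
\[
\zz=\mathcal CA,\qquad B=\vv-(1-\chi)\zz.
\]
The field $B$ is smooth, solenoidal and tangent to $\partial\Omega$. On $\Gamma$ we have $B\cdot\nn=V$ and $\zz\cdot\nn=0$. We now take $B$ and $B+\zz$ as the extensions of $\vv^+$ and $\vv^-$. Then \eqref{R2} becomes
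\begin{equation}\label{RC}
R(B)=-\int(1-\chi_h)\,\zz\cdot F.
\end{equation}

\subsection{The Capillary Stress in the Bulk}

\begin{lemma}\label{agmon}
There is a union $\mathcal Q$ of at most $CY\e^{1-d}$ cubes of side $\e$ with the following property. For $1\le L\le r_0/\e$, the set
\[
U_L=\{x\in\N:\ |\rho-h|\ge2\lambda_0+L\e,\ \dist(x,\mathcal Q)\ge L\e\}
\]
satisfies
\[
\int_{U_L}\e|\nabla\vp|^2\le C\big(\e^3\|\nabla\mu\|^2+\exp(-cL)\big).
\]
\end{lemma}

\begin{proof}
Divide $\R^d$ into cubes of side $\e$, and fix a small $\eta>0$. Call a cube $Q$ \emph{active} if $\dist(Q,\Omega^c)\le\e$ or $\int_Qe>\eta\e^{d-1}$. Let $\mathcal Q$ be the union of the cubes of the second kind that do not meet $\mathcal L$. Their number is bounded as claimed, by \eqref{g2}. Let $\mathsf d$ be the distance to the union of all active cubes. Then $\mathsf d\ge c_1L\e$ on $U_L$ for some $c_1>0$.

There is $c_2>0$ such that the bounded function $W_2=\min\{W'',2c_2\}$ satisfies $W_2\ge2c_2-CW$. On an inactive cube, $\int_QW(\vp)^2\le C\eta\e^d$. The embedding $H^1(Q)\subset L^4(Q)$ then gives
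\[
\int_QW(\vp)f^2\le C\sqrt\eta\int_Q\big(f^2+\e^2|\nabla f|^2\big).
\]
Hence, for small $\eta$, every $f\in H^1(\Omega)$ that vanishes on the active cubes satisfies
\begin{equation}\label{pos}
\int\e^2|\nabla f|^2+W_2(\vp)f^2\ge c_2\|f\|^2.
\end{equation}

Let
\[
\zeta=\min\big\{1,\ \exp(-\eta c_1L)\big(\exp(\eta\mathsf d/\e)-1\big)\big\}.
\]
Then $\zeta\ge c$ on $U_L$ and $\e|\nabla\zeta|\le\eta(\zeta+\exp(-\eta c_1L))$. Take a difference quotient of \eqref{CHD}$_4$ in the direction $x_i$, and test it by $\zeta^2$ times the difference quotient of $\vp$. Using $W''\ge W_2$ and passing to the limit, we get
\[
\int\e^2|\nabla(\zeta\partial_i\vp)|^2+W_2(\vp)(\zeta\partial_i\vp)^2
\le\e\int\zeta^2\partial_i\mu\,\partial_i\vp+\e^2\int|\nabla\zeta|^2(\partial_i\vp)^2.
\]
By \eqref{pos}, for small $\eta$,
\[
\|\zeta\nabla\vp\|^2\le C\e^2\|\nabla\mu\|^2+C\exp(-cL)\|\nabla\vp\|^2.
\]
Multiply by $\e$ and recall that $E\le C$.
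\end{proof}

\subsection{Proof of Theorem \ref{thC}}
Let $\lambda=K(\e|\log\e|+\e^3/m)$ and $L=\lambda/\e$, where $K\ge2C_0$ will be fixed below. We work at times at which $Y\le L^{-6}$. A subscript $\lambda$ denotes convolution with a symmetric mollifier of radius $\lambda$. Put
\[
D=\{h+C_1\lambda<\rho<3r_0\}.
\]
Here $C_1$ depends only on the Lipschitz constant of $\rho-h$, and is chosen so that $\rho-h\ge2\lambda$ in the $\lambda$-neighborhood of $D$. Since $\|(\zz1_D)_\lambda-(1-\chi_h)\zz\|^2\le C\lambda$, formula \eqref{RC} gives
\[
R(B)=-\int_D\zz\cdot F_\lambda+O\big(\sqrt\lambda\,\|F\|\big).
\]
Let $f=(\tq+\vp\mu-e)_\lambda$ and $\Sigma=\e\nabla\vp\otimes\nabla\vp$. From $\dv\mathbb T=\mu\nabla\vp$ we obtain
\begin{equation}\label{gradf}
\nabla f=-F_\lambda+(\vp\nabla g)_\lambda-\dv\Sigma_\lambda.
\end{equation}
On each component of $D$ we apply Lemma \ref{fill}, with
\[
b=\Big(1-\frac{\dist(\cdot,\mathcal Q)}{4\lambda}\Big)_+,\qquad
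G_1=|\dv\Sigma_\lambda|\,1_{\{b\le1/2\}},\qquad G_2=|F_\lambda|+|(\vp\nabla g)_\lambda|.
\]
We have $\|b\|_{W^{1,1}}\le CL^{d-1}Y$, which is small. Hence $|\mathcal O|\le CL^dY^{d/(d-1)}\le CY$. The $\lambda$-neighborhood of $D\cap\{b\le1/2\}$ lies in $U_L$. By Lemma \ref{agmon} and \eqref{g2},
\[
\|G_1\|_{L^1(D)}\le\frac C\lambda\big(\e^3\|\nabla\mu\|^2+\exp(-cL)\big)
\le\frac CK\,m\|\nabla\mu\|^2+C\e^{cK-1},
\]
and $\|G_2\|_{L^2(D)}\le C(\|F\|+\sqrt Y)$.

We now replace $-F_\lambda$ by $\nabla\hat f$. Outside $\mathcal O$ this costs $C(Y+\|G_1\|_{L^1})$, by \eqref{gradf} and \eqref{g2}. On $\mathcal O$ it costs $C(|\mathcal O|^{1/2}\|G_2\|+\|G_1\|_{L^1})$. Since $\zz\cdot\nabla\hat f=\dv((\hat f-f_0)\zz)$, the remaining integral is a flux through $\Gamma_{h+C_1\lambda}$, and \eqref{flux} applies. Thus
\[
|R(B)|\le\frac CK\,m\|\nabla\mu\|^2+C\e^{cK-1}+C\sqrt{Y+\lambda}\,\big(\|F\|+\sqrt Y\big),
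\]
with $c$ and $C$ independent of $K$. For large $K$, \eqref{master} implies \eqref{lin}.

To apply Remark \ref{gron} it remains to check that $\delta L^6\to0$. If $\alpha\le2$, then $L=O(|\log\e|)$ and this is clear. If $\alpha>2$, then $\delta L^6=O(\e^{15-7\alpha})$. The proof is complete.\qed

\section{The Exact Range of Mobilities in Two Dimensions}\label{S6}

\begin{theorem}\label{th2}
Assume {\rm(A1)--(A3)} in the case {\rm(C)}, and let $Y(0)\to0$ as $\e\to0$.
\begin{itemize}
\item[(i)] If $d=2$ and $m/\e^3\to\infty$, then there is $c>0$ such that, for all small $\e$,
\[
\Err\le C\big(Y(0)+m+\e^3/m\big)^c.
\]
\item[(ii)] Let $d=2,3$. Suppose that, along some sequence $\e\to0$, $m=O(\e^3)$ and $\vp\to\chi$ in $L^1(\Omega\times(0,T))$. Then $|\Gamma(t)|$ is constant.
\end{itemize}
In particular, if $d=2$ and $|\Gamma(t)|$ is not constant, then $\vp\to\chi$ in $L^1(\Omega\times(0,T))$ if and only if $m/\e^3\to\infty$.
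\end{theorem}

\begin{remark}
When $\ff=0$ one has $\frac d{dt}|\Gamma|=-\int\nu(\chi)|\vv|^2$. The last statement then covers every solution that is not stationary.
\end{remark}

\subsection{Convergence}
For a large constant $K$ put
\[
\hat Y=Y+m+\e^3/m,\qquad L=K|\log\hat Y|,\qquad\lambda=KL\hat Y.
\]
We work at times at which $\hat Y$ is below a small constant depending on $K$. Then $\lambda$ is small. Since $\hat Y\ge\e$, we have $\lambda\ge2\lambda_0+L\e$ when $K$ is large. Until $K$ is fixed, the constants $c,C$ do not depend on it.

Let $\mathcal K=\{x\in\N:\dist(x,\mathcal Q)<L\e\}$. This set is covered by discs whose diameters add up to at most $CLY\le C\lambda/K$. For large $K$, the image of $\mathcal K$ under each of the two Lipschitz functions used below therefore has measure at most $\lambda/2$.

\medskip\noindent\textbf{Smoothing the Graph.}
Parametrize each component of $\Gamma$ by arc length $y$, and let $\mathcal K_\Gamma$ be the projection of $\mathcal K$ onto it. Let $h_1$ be the mollification of $h$ at scale $\lambda$. Let $\Phi$ be the monotone degree one map of the component with $\Phi(0)=0$, with $\Phi'=0$ on $\mathcal K_\Gamma$, and with $\Phi'$ constant elsewhere. Then $\|\Phi'-1\|_{L^1}\le\lambda$, and so $|h_1\circ\Phi-h|\le C\lambda$.

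Define $\hat h$, up to a constant, by letting $\hat h'$ be $h_1'\circ\Phi$ minus its mean. The identity
\[
h_1'\circ\Phi=(h_1\circ\Phi)'+(1-\Phi')\,h_1'\circ\Phi
\]
shows that this mean and the oscillation of $\hat h-h$ are $O(\lambda)$. Also $\hat h''=\Phi'\,h_1''\circ\Phi$. With a suitable choice of the constant,
\begin{gather*}
h+\lambda\le\hat h\le h+C\lambda,\qquad|\hat h'|\le C,\qquad\|\hat h\|_{H^1}^2\le C(Y+\lambda)\le C\lambda,\\
|\hat h''|\le C/\lambda,\qquad\hat h''=0\quad\text{a.e. on }\mathcal K_\Gamma.
\end{gather*}

\medskip\noindent\textbf{The Shear Layer.}
Put $s=\rho-\hat h(y)$. Let $\tau\in C^{1,1}(\R)$ vanish on $(-\infty,0]$, with $\tau''$ equal to the uniform probability density on $(0,\lambda)\setminus s(\mathcal K)$. Then $0\le\tau''\le2/\lambda$, $\tau'=1$ on $[\lambda,\infty)$, and $|\tau(s)-s_+|\le\lambda$. Define
\[
\ww=\mathcal C\hat A,\qquad\hat A(y,\rho)=A\big(y,\tau(s)\big).
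\]
Since $A(y,0)=0$, the field $\ww$ is Lipschitz and solenoidal, with compact support in $\N\cap\{\rho\ge h+\lambda\}$. It is bounded, and $|\ww-\zz|\le C(|\hat h|+|\hat h'|+\lambda)$ where $s\ge\lambda$. Hence
\begin{equation}\label{w1}
\|\ww-(1-\chi_h)\zz\|^2\le C\lambda.
\end{equation}
Furthermore $|\nabla\ww|\le C(1+\tau''(s)+|\hat h''(y)|)$. By construction, the last two terms vanish a.e. on $\mathcal K$. Thus
\begin{equation}\label{w2}
|\nabla\ww|\le C/\lambda\quad\text{a.e. in }\Omega,\qquad|\nabla\ww|\le C\quad\text{a.e. in }\mathcal K.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By \eqref{stress} and \eqref{g2},
\[
-\int\ww\cdot F=\int\vp\,\ww\cdot\nabla\mu-\int\vp\,\ww\cdot\nabla g
=-\int\e\nabla\vp\otimes\nabla\vp:\nabla\ww+O(Y).
\]
The support of $\ww$ misses $\mathcal L$, so \eqref{g2} and \eqref{w2} show that $\mathcal K$ contributes $O(Y)$ to the last integral. The rest of the support lies in $U_L$. Therefore \eqref{RC}, \eqref{w1} and Lemma \ref{agmon} give
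\[
|R(B)|\le C\sqrt\lambda\,\|F\|+CY+\frac C\lambda\big(\e^3\|\nabla\mu\|^2+\hat Y^{cK}\big).
\]
Since $\e^3/\lambda\le m/K^2$, we can fix $K$ so that \eqref{master} becomes
\begin{equation}\label{osg}
H'+c\|F\|^2\le C\hat Y|\log\hat Y|.
\end{equation}
By \eqref{H}, as long as $\hat Y$ stays small,
\[
\hat Y(t)\le C\hat Y(0)+C\int_0^t\hat Y|\log\hat Y|\,dt'.
\]
Osgood's lemma yields $\hat Y(t)\le(C\hat Y(0))^{\exp(-CT)}$. As $\hat Y(0)\to0$, this bound extends to all of $[0,T]$ by continuity. Assertion (i) now follows from \eqref{coer}, \eqref{F} and \eqref{osg}.

\subsection{Failure of Convergence}
Assume the hypotheses of (ii). The energy identities of the two problems are
\begin{align}
E(t)+\int_0^t\!\!\int\big(\nu(\vp)|\uu|^2+m|\nabla\mu|^2\big)&=E(0)+\int_0^t\!\!\int\vp\,\ff\cdot\uu,\label{en1}\\
|\Gamma(t)|+\int_0^t\!\!\int\nu(\chi)|\vv|^2&=|\Gamma(0)|+\int_0^t\!\!\int\chi\,\ff\cdot\vv.\label{en2}
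\end{align}
Thus $E$ is bounded, and $\uu$ and $\sqrt m\,\nabla\mu$ are bounded in $L^2(\Omega\times(0,T))$. Along a subsequence, $\uu\rightharpoonup\bar\uu$ in that space, and $\vp(t)\to\chi(t)$ in $L^1(\Omega)$ for a.e. $t$.

Pass to the limit in \eqref{wk1} and \eqref{wk2}, and subtract the same identities for $(\chi,\vv)$. We find that $\chi(\bar\uu-\vv)$ and $(1-\chi)(\bar\uu-\vv)$ are orthogonal to all gradients. In each phase, both $\ff$ and $\nu(\chi)\vv$ are gradients. Hence
\[
\int\chi\,\ff\cdot\bar\uu=\int\chi\,\ff\cdot\vv,\qquad
\int\nu(\chi)|\bar\uu|^2\ge\int\nu(\chi)|\vv|^2.
\]
Comparing \eqref{en1} with \eqref{en2} and using weak lower semicontinuity, we get
\[
\limsup_{\e\to0}\Big(E(t)+m\int_0^t\|\nabla\mu\|^2\,dt'\Big)\le|\Gamma(t)|.
\]
For a.e. $t$, the definition of $Y$ gives $0\le Y(t)=E(t)-|\Gamma(t)|+o(1)$. At such times, therefore,
\begin{equation}\label{van}
Y(t)\to0,\qquad m\int_0^t\|\nabla\mu\|^2\,dt'\to0.
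\end{equation}

Take a nonzero $\Upsilon\in C_c^\infty(0,1)$ with $\Upsilon\ge0$, and put $\Upsilon_1(s)=\int_0^s\Upsilon/\omega$. The quantity
\[
\mathcal M(t)=\frac1\e\int\Upsilon(\vp)
\]
measures the amount of mixed fluid. Its integrand is $a^2\Upsilon(\vp)/\omega(\vp)^2$, and by \eqref{pt} we have $a^2=a\,\xi\cdot\rr-\xi\cdot\nabla\psi+O(\ex)$. Consequently, whenever $Y\le Y_*$,
\[
\mathcal M=\int\Upsilon_1(\vp)\dv\xi+O(\sqrt Y)=\Upsilon_1(1)\,|\Gamma|+O(\sqrt Y).
\]
On the other hand, incompressible transport does not change $\mathcal M$. Testing \eqref{wk1} by $\Upsilon'(\vp)/\e$ and using \eqref{wk2}, we obtain
\[
|\mathcal M(t)-\mathcal M(0)|\le\frac{Cm}\e\int_0^t\|\nabla\vp\|\,\|\nabla\mu\|\,dt'
\le C\Big(\frac m{\e^3}\Big)^{1/2}\Big(m\int_0^t\|\nabla\mu\|^2\,dt'\Big)^{1/2}.
\]
The right-hand side tends to zero by \eqref{van}. Since $\Upsilon_1(1)>0$, we conclude that $|\Gamma(t)|=|\Gamma(0)|$ for a.e. $t$, and hence for all $t$. This proves (ii).\qed

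\begin{thebibliography}{99}

\bibitem{AFM} H. Abels, J. Fischer, M. Moser, \emph{Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system}, arXiv:2311.02997.

\bibitem{AL} H. Abels, D. Lengeler, \emph{On sharp interface limits for diffuse interface models for two-phase flows}, arXiv:1212.5582.

\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. \textbf{383} (2022).

\bibitem{Ch} X. Chen, \emph{Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom. \textbf{44} (1996).

\bibitem{CLN} V. Cristini, J. Lowengrub, Q. Nie, \emph{Nonlinear simulation of tumor growth}, J. Math. Biol. \textbf{46} (2003).

\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. \textbf{108} (1989).

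\bibitem{DM} R. J. DiPerna, A. Majda, \emph{Reduced Hausdorff dimension and concentration-cancellation for two dimensional incompressible flow}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fei} M. Fei, \emph{Global sharp interface limit of the Hele-Shaw--Cahn--Hilliard system}, Math. Methods Appl. Sci. \textbf{40} (2017).

\bibitem{FTW} M. Fei, T. Tao, W. Wang, \emph{Sharp interface limit of a diffuse interface model for tumor-growth}, arXiv:1708.07468.

\bibitem{FH} J. Fischer, S. Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, arXiv:1901.05433.

\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, T. M. Simon, \emph{A weak-strong uniqueness principle for the Mullins--Sekerka equation}, arXiv:2404.02682.

\bibitem{FLS} J. Fischer, T. Laux, T. M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. \textbf{52} (2020).

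\bibitem{FLRS} S. Frigeri, K. F. Lam, E. Rocca, G. Schimperna, \emph{On a multi-species Cahn--Hilliard--Darcy tumor growth model with singular potentials}, Commun. Math. Sci. \textbf{16} (2018).

\bibitem{GLSS} H. Garcke, K. F. Lam, E. Sitka, V. Styles, \emph{A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active transport}, arXiv:1508.00437.

\bibitem{G} A. Giorgini, \emph{Well-posedness of a diffuse interface model for Hele-Shaw flows}, arXiv:1903.04457.

\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, \emph{The Cahn--Hilliard--Hele-Shaw system with singular potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018).

\bibitem{GLRS} A. Giorgini, K. F. Lam, E. Rocca, G. Schimperna, \emph{On the existence of strong solutions to the Cahn--Hilliard--Darcy system with mass source}, arXiv:2009.13344.

\bibitem{Gr} H. P. Greenspan, \emph{On the growth and stability of cell cultures and solid tumors}, J. Theoret. Biol. \textbf{56} (1976).

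\bibitem{JKM} M. Jacobs, I. Kim, A. R. M\'esz\'aros, \emph{Weak solutions to the Muskat problem with surface tension via optimal transport}, arXiv:1905.05370.

\bibitem{KL} M. Kroemer, T. Laux, \emph{The Hele-Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities}, arXiv:2111.14505.

\bibitem{Lam} K. F. Lam, \emph{Sharp interface limit of a non-mass-conserving Cahn--Hilliard system with source terms and non-solenoidal Darcy flow}, arXiv:1902.07840.

\bibitem{LLG} H.-G. Lee, J. S. Lowengrub, J. Goodman, \emph{Modeling pinchoff and reconnection in a Hele-Shaw cell, I and II}, Phys. Fluids \textbf{14} (2002).

\bibitem{MR} S. Melchionna, E. Rocca, \emph{Varifold solutions of a sharp interface limit of a diffuse interface model for tumor growth}, arXiv:1610.04478.

\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

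\bibitem{RR} F. Riva, E. Rocca, \emph{A rigorous approach to the sharp interface limit for phase-field models of tumor growth}, arXiv:2402.19156.

\bibitem{RS} E. Rocca, R. Scala, \emph{A rigorous sharp interface limit of a diffuse interface model related to tumor growth}, J. Nonlinear Sci. \textbf{27} (2017).

\bibitem{WLFC} S. M. Wise, J. S. Lowengrub, H. B. Frieboes, V. Cristini, \emph{Three-dimensional multispecies nonlinear tumor growth I: model and numerical method}, J. Theoret. Biol. \textbf{253} (2008).

\end{thebibliography}

\end{document}
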